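\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eg}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Time reversal in thermoacoustic tomography -- superexponential error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thermoacoustic tomography seeks the initial pressure of an acoustic wave from the values of the wave on a surrounding surface. Time reversal approximates this pressure by multiplying the data by a cut-off function and solving the wave equation backwards from a time $T$. For non-trapping sound speeds, the known error bounds are algebraic in $T$ in even dimensions and exponential in odd ones. We show that, with a suitable cut-off, the same method converges faster than any exponential in every dimension $n\geq2$. In odd dimensions the error is $O(e^{-\gamma T\log T})$ for every $\gamma$. An explicit cut-off that does not depend on the medium already gives exponential convergence. For a constant speed in even dimensions, the best error attainable by cut-offs acting on $[T/2,T]$ is shown to be $\exp(-T^{1+o(1)})$.
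\end{abstract}

\section{Introduction}
In thermoacoustic tomography, tissue heated by an electromagnetic pulse emits a pressure wave, which is recorded by transducers around the body. The image is the pressure at the initial moment. We refer to \cite{KK} for background.

Let $B\subset\RR^n$, $n\geq2$, be a bounded domain with smooth boundary $S$. The sound speed $c(x)$ is smooth, positive, and equal to $1$ outside a compact set. The pressure $p$ and the data $g$ are given by
\begin{equation}\label{E:wave}
\left\{\begin{array}{ll}
p_{tt}=c^2(x)\Delta p, & x\in\RR^n,\ t\geq0,\\
p(x,0)=f(x),\quad p_t(x,0)=0, & \\
g=p|_{S\times[0,T]}, &
\end{array}\right.
\end{equation}
where $f\in L^2(B)$ is extended by zero. The time reversal method switches $g$ off smoothly before the time $T$ and uses it as the boundary value of a wave running backwards in $B$ (see \cite{HKN}).

Hristova \cite{H} proved that for a non-trapping speed the $H^1$ error of this method is $O(T^{1-n})\|f\|_{L^2}$ for even $n$, and $O(e^{-\delta T})\|f\|_{L^2}$ with some $\delta>0$ for odd $n$. These rates come from the decay of the wave in $B$. Stefanov and Uhlmann \cite{SU} introduced a modified time reversal, whose error they also bound by the energy left in $B$ at time $T$. By iterating it they obtained an exact Neumann series for a fixed $T$; see also \cite{QSUZ}. We know of no bound for a single time reversal that goes beyond the local decay of the wave.

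The purpose of this article is to show that local decay is not the limit. We keep the algorithm and the hypotheses of \cite{H} and change only the cut-off function. The error then becomes $O(e^{-\gamma T})$ for even $n$ and $O(e^{-\gamma T\log T})$ for odd $n$, for \emph{every} $\gamma$ and in every Sobolev norm. The reason is that the discarded part of the wave affects the image only through the Dirichlet eigenfrequencies of $B$. The cut-off can be designed to cancel its contribution at those frequencies.

The closest earlier idea is the gradual time reversal of Holman and Kunyansky \cite{HK}, developed for a reflecting cavity. They use a cut-off that varies on the time scale $T$, expand the error in eigenfunctions, and show that generically each coefficient is $O(T^{-M})$ for all $M$. Our formula (\ref{E:coef}) is obtained in the same way. Averaging over the stopping time in a cavity appears in \cite{SY}, and eigenfunction expansions for (\ref{E:wave}) in \cite{AK}. Cancelling exponentials by prescribing zeros of a Fourier transform is familiar from the moment method of control theory \cite{FR}. The main new step is the cancellation of the even-dimensional tail of the wave, in Section \ref{SS:even}.

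Section \ref{S:setup} collects facts about resonances and defines the method. Section \ref{S:main} states and proves the error estimates. Section \ref{S:const} examines their sharpness for a constant speed, and Section \ref{S:final} contains final remarks.

\section{Non-trapping speeds and time reversal}\label{S:setup}

\subsection{Non-trapping condition and resonances}
\begin{definition}
The speed $c$ is non-trapping if $|x(t)|\to\infty$ as $t\to\infty$ along every trajectory $(x(t),\xi(t))$, $\xi(0)\neq0$, of the Hamiltonian $\frac12c^2(x)|\xi|^2$.
\end{definition}
We assume this throughout. Fix a ball $B_0$ containing $\bar B$ and the support of $V=c^{-2}-1$. For $\Re z>0$ put
\[
G(z)=z(z^2-c^2\Delta)^{-1},\qquad G_0(z)=(z^2-\Delta)^{-1},\qquad K(z)=z^2VG_0(z).
\]
We regard these as operators on $L^2(B_0)$, by extending the argument by zero and restricting the result. Then $G(z)f$ is the Laplace transform of $p$, and
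\begin{equation}\label{E:G}
G(z)=zG_0(z)(I+K(z))^{-1}c^{-2}.
\end{equation}
Let $\Sigma=\CC$ for odd $n$, and let $\Sigma$ be the Riemann surface of $\log z$ for even $n$. The compact operators $G_0(z)$ continue holomorphically to $\Sigma$. By the analytic Fredholm theorem, $G$ continues meromorphically. Its poles are the \emph{resonances}, and they are symmetric under complex conjugation. For even $n$, regions and contours drawn in the plane are understood to lie on the sheet $|\arg z|<\pi$.

\begin{theorem}[Vainberg; see \cite{V,TZ} and \cite{DZ}, Section 4.6]\label{T:V}
For every $\alpha>0$ there are $r_0\geq2$, $T_0$ and $C$ such that $G$ is holomorphic, with $\|G(z)\|\leq Ce^{T_0|\Re z|}$, in the region
\[
|\Im z|\geq r_0,\qquad -\alpha\log|\Im z|\leq\Re z\leq1.
\]
\end{theorem}

We also use Rellich's lemma in the following form (see \cite[Theorem 7.3.2]{Ho}). If $h\in L^2$ has compact support and $\hat h=0$ on a sphere $|\xi|=\lambda>0$, then $h=(\Delta+\lambda^2)u_0$ for some compactly supported $u_0\in H^2$. The next lemma is the classical argument excluding real frequencies, applied on every sheet. For more on the distant sheets see \cite{CH}.

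\begin{lemma}\label{L:axis}
No point $z\in\Sigma$ with $z^2=-\lambda^2$, $\lambda>0$, is a resonance.
\end{lemma}
\begin{proof}
The kernel of $G_0(z)$ is $(2\pi)^{-n/2}(z/\rho)^{n/2-1}K_{n/2-1}(z\rho)$, where $\rho=|x-y|$ and $K_{n/2-1}$ is the modified Bessel function. It is a fundamental solution of $z^2-\Delta$ on every sheet. By the series for $K_{n/2-1}$, its imaginary part at our point $z$ equals
\[
-(\arg z)(2\pi)^{-n}\lambda^{n-2}\int_{|\theta|=1}e^{i\lambda\theta\cdot(x-y)}\,d\theta .
\]
Here $\arg z$ is an odd multiple of $\pi/2$, and is $\pm\pi/2$ for odd $n$.

Suppose that $h+K(z)h=0$, and let $u$ be the convolution of $h$ with this kernel. Then $h=\lambda^2Vu$, so $\int u\bar h\,dx$ is real. Hence $\int|\hat h(\lambda\theta)|^2d\theta=0$. By Rellich's lemma $h=(z^2-\Delta)u_0$ with $u_0$ compactly supported, and so $u=u_0$. Since $\Delta u+\lambda^2c^{-2}u=0$, unique continuation gives $u=0$ and $h=0$. Thus $I+K(z)$ is invertible.
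\end{proof}

\subsection{Time reversal with a long cut-off}
By a \emph{cut-off} we mean a smooth real function $\varphi$ with $\varphi=1$ on $(-\infty,T/2]$ and $\varphi=0$ on $[T,\infty)$. The time reversal solution $v$ is defined by
\begin{equation}\label{E:TR}
\left\{\begin{array}{ll}
v_{tt}=c^2(x)\Delta v&\mbox{in }B\times[0,T],\\
v(x,T)=v_t(x,T)=0,&\\
v=\varphi(t)g&\mbox{on }S\times[0,T],
\end{array}\right.
\end{equation}
and $v(\cdot,0)$ is the reconstruction of $f$. For the error $e=p-v$ and an integer $k\geq1$ we set
\[
\EE_k(\varphi)=\sup_{\|f\|_{L^2(B)}\leq1}\ \max_{0\leq t\leq T/2}\left(\|e(t)\|_{H^k(B)}+\|e_t(t)\|_{H^{k-1}(B)}\right).
\]
We may take $f$ real and in $C_0^\infty(B)$, so that all solutions are smooth. The estimates extend to $f\in L^2(B)$ by continuity. The maximum is taken over the times before the cut-off starts to act, because $e(T)=p(T)$ for any cut-off.

A cut-off is determined by $\mu=-\varphi'$, which can be any smooth real function of integral $1$ supported in $[T/2,T]$. We write
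\[
M(z)=\int\mu(t)e^{zt}\,dt .
\]
Fix $\beta\in C_0^\infty(0,1)$ with $\beta\geq0$ and $\int\beta=1$. Put $b=\|\beta'\|_{L^1}$ and $\beta_h(t)=h^{-1}\beta(t/h)$. Several of our cut-offs are built from repeated convolutions of $\beta_h$, a standard device \cite[Section 1.3]{Ho}. We will use the bound
\begin{equation}\label{E:beta}
\left|\int\beta_h(t)e^{zt}dt\right|\leq e^h\,\frac{b}{h|z|},\qquad\Re z\leq1 .
\end{equation}

\section{Error estimates}\label{S:main}
Our main result is the following.

\begin{theorem}\label{T:main}
Let $n\geq2$ and let $c$ be non-trapping. There are cut-offs $\varphi_T$, depending on $c$ and $B$ but not on $f$, with $\|\varphi_T'\|_{L^1}\to1$ as $T\to\infty$ and with the following property. For every $\gamma>0$ and $k\geq1$ there is $T_*$ such that, for $T\geq T_*$,
\begin{itemize}
\item for even $n$,
\[\EE_k(\varphi_T)\leq e^{-\gamma T};\]
\item for odd $n$,
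\[\EE_k(\varphi_T)\leq e^{-\gamma T\log T}.\]
\end{itemize}
In particular, these bounds hold for $\|f-v(0)\|_{H^k(B)}/\|f\|_{L^2(B)}$.
\end{theorem}

The cut-offs $\varphi_T$ are constructed from the resonances and from the Dirichlet spectrum. Exponential convergence requires no such information.

\begin{theorem}\label{T:explicit}
Let $\varphi$ be the monotone cut-off with $\mu(t)=\beta^{*m}(t-T/2)$, where $\beta^{*m}$ is the $m$-fold convolution and $m=\lfloor T/2\rfloor$. For every $n\geq2$, every $B$ and every non-trapping $c$ there is $\delta>0$ such that $\EE_k(\varphi)\leq e^{-\delta T}$ for $k\geq1$ and $T\geq T_*(k)$.
\end{theorem}

In the proofs $T$ is large, and $C$ denotes constants independent of $T$.

\subsection{Reduction to low frequencies}
Let $\lambda_j^2$, $0<\lambda_1\leq\lambda_2\leq\dots$, be the Dirichlet eigenvalues of $-c^2\Delta$ in $B$. Let $\psi_j$ be corresponding real eigenfunctions, orthonormal in $L^2(B,c^{-2}dx)$. Recall that $\|\psi_j\|_{H^k}\leq C\lambda_j^k$ and $\#\{j:\lambda_j\leq R\}\leq CR^n$. Define operators $D(\lambda)$ on $L^2(B)$ by
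\[
D(\lambda)f=\int\mu(t)e^{i\lambda t}\,(i\lambda p-p_t)(t)\big|_B\,dt .
\]
The function $w=\varphi p-v$ vanishes on $S$, has zero Cauchy data at $t=T$, and equals $e$ for $t\leq T/2$. It satisfies
\[
w_{tt}-c^2\Delta w=-\mu'p-2\mu p_t .
\]
The integral of the right-hand side against $e^{i\lambda t}$ is $D(\lambda)f$. Duhamel's formula therefore gives
\begin{equation}\label{E:coef}
\langle e(t),\psi_j\rangle=\lambda_j^{-1}\Im\left(e^{-i\lambda_jt}\langle D(\lambda_j)f,\psi_j\rangle\right),\qquad0\leq t\leq T/2 .
\end{equation}
It follows that
\begin{equation}\label{E:sum}
\EE_k(\varphi)\leq C\sum_j\lambda_j^{k-1}\|D(\lambda_j)\| .
\end{equation}

Given $\alpha>0$ and $r\geq r_0$, put $A=\alpha\log r$. Let $\Gamma$ be the polygonal path through the points $-A-ir$, $1-ir$, $1+ir$, $-A+ir$, and set
\[
D_0(\lambda)=\frac1{2\pi i}\int_\Gamma(i\lambda-z)M(z+i\lambda)G(z)\,dz .
\]

\begin{lemma}\label{L:red}
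Let $l=k+n+1$ and $R\geq2r$. For $T\geq T_*(k,\alpha)$ and every cut-off,
\begin{equation}\label{E:red}
\EE_k(\varphi)\leq CR^C\Big(e^{-AT/3}\|\mu\|_{W^{l,1}}+\sup_{\substack{\Re z\leq1\\|\Im z|\geq R/2}}|z^lM(z)|+\max_{\lambda_j\leq R}\|D_0(\lambda_j)\|\Big).
\end{equation}
The constants $C$ and $T_*$ do not depend on $r$, $R$ or $\varphi$.
\end{lemma}
\begin{proof}
Invert the Laplace transform along $\Re z=1$. For $t\geq T/2$, move the contour to $\Gamma\cup\Gamma'$, where
\[
\Gamma'=\{\Re z=-\alpha\log|\Im z|,\ |\Im z|\geq r\}.
\]
This is justified by Theorem \ref{T:V} and the identity $G(z)f=z^{-1}f+z^{-2}G(z)c^2\Delta f$. The contribution of $\Gamma$ to $D(\lambda)$ is $D_0(\lambda)$.

The contribution of $\Gamma'$ to $p$, and its time derivatives of order at most $l+1$, are bounded in $L^2(B)$ by
\[
C\|f\|\int_r^\infty y^{\,l+1-\alpha(t-T_0)}\,dy\leq Ce^{-AT/3}\|f\| .
\]
Integrating by parts $l$ times in $t$, we get
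\[
\|D(\lambda_j)-D_0(\lambda_j)\|\leq C\lambda_j^{1-l}e^{-AT/3}\|\mu\|_{W^{l,1}} .
\]
On $\Gamma$ we have $\|G\|\leq Cr^{\alpha T_0}$. If $\lambda_j>R$ and $z\in\Gamma$, then $\Im(z+i\lambda_j)\geq\lambda_j/2$. Hence $\|D_0(\lambda_j)\|$ is at most $Cr^C\lambda_j^{1-l}$ times the supremum in (\ref{E:red}). The lemma follows from (\ref{E:sum}), since $\sum\lambda_j^{-n-1}<\infty$.
\end{proof}

\subsection{The explicit cut-off}
\begin{proof}[Proof of Theorem \ref{T:explicit}]
Here $M(z)=e^{zT/2}L(z)^m$, where $L(z)=\int\beta e^{zt}dt$. Take $\alpha=1$ and fix $r>\max\{r_0,\lambda_1\}$ and $R\geq\max\{2r,2e^4b\}$. We have $\|\mu\|_{W^{l,1}}\leq C$. By (\ref{E:beta}), the second term in (\ref{E:red}) is at most $Ce^{T-4m}\leq Ce^{-T}$.

Let $\lambda_j\leq R$, and let $\delta_1>0$ be small. By Lemma \ref{L:axis}, we can deform $\Gamma$ without crossing a resonance to a path of the following kind. It lies in $\Re z\leq-\delta_1$, except that it passes around the origin along the bottom, right and top sides of the rectangle $|\Re z|\leq\delta_1$, $|\Im z|\leq\lambda_1/2$.

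Where $\Re z\leq-\delta_1$, we have $|M(z+i\lambda_j)|\leq e^{-\delta_1T/2}$. On the three sides, $\Im(z+i\lambda_j)\geq\lambda_1/2$. Since $|L(iy)|<1$ for real $y\neq0$, there is $\theta<1$, independent of small $\delta_1$, such that $|L(z+i\lambda_j)|\leq\theta$ on these sides. There $|M(z+i\lambda_j)|\leq e^{\delta_1T/2}\theta^m$. If $\delta_1$ is small enough, all terms in (\ref{E:red}) decay exponentially, at a rate independent of $k$.
\end{proof}

We turn to Theorem \ref{T:main}. It suffices to construct, for each integer $\gamma\geq1$, a family $\varphi_T^\gamma$ that satisfies the theorem with this $\gamma$ and all $k$. Indeed, we can then choose $T_\gamma\nearrow\infty$ so that for $T\geq T_\gamma$ the bound holds with $k=\gamma$ and $\|(\varphi_T^\gamma)'\|_{L^1}\leq1+1/\gamma$. The cut-offs $\varphi_T=\varphi^\gamma_T$, $T_\gamma\leq T<T_{\gamma+1}$, have the required properties.

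\subsection{Odd dimensions}
We need a rough bound on the resonances. Its proof is the standard determinant argument (compare \cite[Chapter 3]{DZ}).

\begin{lemma}\label{L:count}
Let $n$ be odd, let $\alpha$ be fixed and let $r$ be large. The rectangle $\mathcal R=\{-A\leq\Re z\leq1,\ |\Im z|\leq r\}$ contains at most $Cr^{3n}$ poles of $G$, counted with their orders. Moreover, there is $A'\in[A-1,A]$ such that $\|G(z)\|\leq\exp(r^{4n})$ for $\Re z=-A'$, $|\Im z|\leq r$.
\end{lemma}
\begin{proof}
Write $\langle z\rangle=1+|z|$, and let $s_j$ denote singular values. For $\Re z\geq0$ we have $\|G_0(z)\|_{L^2\to H^2}\leq C\langle z\rangle$ \cite[Theorem 3.1]{DZ}, so that $s_j(G_0(z))\leq C\langle z\rangle j^{-2/n}$.

The kernel of $G_0(z)-G_0(-z)$ is a constant multiple of $z^{n-2}\int_{|\theta|=1}e^{z\theta\cdot(x-y)}d\theta$. Keeping $q\geq C\langle z\rangle$ terms of the exponential series, we approximate this operator within $e^{-q}$ by one of rank at most $q^n$. Hence, for all $z$,
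\[
s_j(K(z))\leq e^{C\langle z\rangle}\ \mbox{ for all }j,\qquad s_j(K(z))\leq C\langle z\rangle^3j^{-2/n}\ \mbox{ for }j\geq C\langle z\rangle^n .
\]
Let $H(z)=\det(I+K(z)^n)$. This is an entire function with $H(0)=1$. Both $|H|$ and $\|H\,(I+K^n)^{-1}\|$ are bounded by
\[
\prod_j\big(1+s_j(K)^n\big)\leq\exp(C\langle z\rangle^{3n}),
\]
see \cite[Chapters II and V]{GK}. Since $n$ is odd, $I+K$ divides $I+K^n$. By (\ref{E:G}), $HG$ is entire and $\|HG\|\leq\exp(C\langle z\rangle^{3n})$. Jensen's formula for $H$ now gives the first claim.

By Cartan's minimum modulus theorem \cite[Chapter I, Theorem 11]{L}, we have $|H|\geq\exp(-Cr^{3n}\log r)$ in $|z|\leq2r$, outside discs whose radii add up to at most $1/4$. Some line $\Re z=-A'$ with $A'\in[A-1,A]$ misses these discs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} for odd $n$]
Take
\[
\alpha=60n\gamma,\qquad r=T^{1/(10n)},\qquad R=2r,
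\]
so that $A=6\gamma\log T$. Let $Z$ be the list of all numbers $z_0\pm i\lambda_j$, where $\lambda_j\leq R$ and $z_0$ runs over the poles of $G$ in $\mathcal R$, repeated according to their orders. This list is invariant under conjugation, and $\#Z\leq Cr^{4n}=CT^{2/5}$.

There are no poles with $\Re z\geq0$, by Lemma \ref{L:axis} and because $K(0)=0$. By Theorem \ref{T:V} there are only finitely many with $\Re z\geq-1$. Thus $|\zeta|\geq\delta_0$ for all $\zeta\in Z$, with $\delta_0>0$ independent of $T$.

Put $h=eb/r$, $m=\lfloor T/(4h)\rfloor$ and $\ell=\sqrt T$. Let $\mu(t+T/2)$ be the convolution of $\beta_h^{*m}$ with all the functions
\[
\beta_\ell+\zeta^{-1}\beta_\ell',\qquad\zeta\in Z .
\]
Then $\mu$ is real, has integral $1$, and is supported in $[T/2,T]$. Also
\[
\|\mu\|_{L^1}\leq\Big(1+\frac b{\delta_0\ell}\Big)^{\#Z}=1+O(T^{-1/10}),\qquad\|\mu\|_{W^{l,1}}\leq Cr^l .
\]
For $|z|\geq r$ and $\Re z\leq1$, inequality (\ref{E:beta}) gives $|M(z)|\leq2e^T(r/(e|z|))^m$. So the second term in (\ref{E:red}) is at most $2r^le^{T-m}$. This is less than $e^{-AT/3}$, since $m\geq rT/C$.

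The function $M(z)$ is divisible by $\prod_{\zeta\in Z}(1-z/\zeta)$. Consequently, $M(z+i\lambda_j)G(z)$ is holomorphic in $\mathcal R$ when $\lambda_j\leq R$. Replace $\Gamma$ by the path through $-A-ir$, $-A'-ir$, $-A'+ir$, $-A+ir$. On this path $|M(z+i\lambda_j)|\leq2e^{-(A-1)T/2}$, and $\|G\|\leq e^T$ by Lemma \ref{L:count} and Theorem \ref{T:V}. Therefore $\|D_0(\lambda_j)\|\leq e^{-AT/3}$. Lemma \ref{L:red} yields
\[
\EE_k(\varphi)\leq CT^Ce^{-2\gamma T\log T},
\]
which proves the claim.
\end{proof}

\subsection{Even dimensions}\label{SS:even}
Now $G$ has a branch point at $z=0$, which produces a slowly decaying tail of the wave (see \cite{V,CDY} for its asymptotics). We will see that, once enough resonances have been removed from sufficiently many sheets of $\Sigma$, the tail is extremely close to $t^{-1}$ times a polynomial in $\log t$ of degree $\eta T$. Here $\eta>0$ can be as small as we wish. The following lemma provides a window that annihilates such functions at finitely many frequencies.

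\begin{lemma}\label{L:window}
Let $R\geq1$, and let $\Lambda=-\Lambda$ be a finite non-empty subset of $[-R,R]\setminus\{0\}$. There is $\eta\in(0,1/4]$ such that, for all large $T$, there exists $\nu\in C_0^\infty(T/2,T)$ with $\nu\geq0$, $\int\nu=1$ and the following properties:
\begin{enumerate}
\item[(i)] $\int\nu(t)e^{i\lambda t}\,t^{-1}(\log t)^j\,dt=0$ for $\lambda\in\Lambda$ and $0\leq j\leq\eta T$;
\item[(ii)] $\|\nu^{(j)}\|_{L^1}\leq C_jT^{-j/2}$ for $j\geq1$;
\item[(iii)] $\left|z^j\int\nu(t)e^{zt}dt\right|\leq C_je^{T-RT/256}$ for $j\geq1$, $\Re z\leq1$ and $|\Im z|\geq R/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The window will be a Gaussian with small corrections. Let $d\leq R$ be the least distance between distinct points of $\Lambda\cup\{0\}$. Put
\[
x=\frac tT-\frac34,\qquad a=4R,\qquad\eg=\frac{d^2}{32a},\qquad N=\lfloor\eta T\rfloor .
\]
Let $\Omega_y=\{|\Re x|\leq1/4,\ |\Im x|\leq y\}$. Fix $\chi\in C_0^\infty(-1/4,1/4)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1/8,1/8]$. Let $\mathcal V$ be the space of functions
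\[
q(x)=(x+3/4)^{-1}P(\log(x+3/4)),
\]
where $P$ is a complex polynomial of degree at most $N$. It contains $t^{-1}(\log t)^j$ for $j\leq N$. For $\lambda\in\Lambda$ put $y_\lambda=\lambda/(4a)$, so that $|y_\lambda|\leq1/16$. Define an inner product on $\mathcal V$ by
\[
\langle q',q\rangle_\lambda=\int_{-1/8}^{1/8}e^{-aTs^2}q'(s+iy_\lambda)\,\overline{q(s+iy_\lambda)}\,ds .
\]
In this proof $q'$ denotes a second element of $\mathcal V$, not a derivative.

\emph{Step 1. If $\eta$ is small enough, then for large $T$}
\begin{equation}\label{E:remez}
\max_{\Omega_{1/2}}|q|\leq e^{\eg T}\|q\|_\lambda,\qquad q\in\mathcal V,\ \lambda\in\Lambda .
\end{equation}
Choose $0<\delta\leq1/8$ with $a\delta^2\leq\eg$. By Chebyshev's inequality, $|q(s+iy_\lambda)|^2\leq\delta^{-1}e^{\eg T}\|q\|_\lambda^2$ on a closed subset of $[-\delta,\delta]$ of measure at least $\delta$. This set contains points $s_0,\dots,s_N$ with $|s_j-s_{j'}|\geq\delta|j-j'|/(N+1)$.

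The map $x\mapsto\log(x+3/4)$ is bi-Lipschitz on $\Omega_{1/2}$. Lagrange interpolation of $P$ at the images of the points $s_j+iy_\lambda$ gives
\[
\max_{\Omega_{1/2}}|q|\leq C\sum_{j=0}^N\frac{(C(N+1)/\delta)^N}{j!\,(N-j)!}\,\delta^{-1/2}e^{\eg T/2}\|q\|_\lambda\leq\Big(\frac{C_0}\delta\Big)^{N+1}e^{\eg T/2}\|q\|_\lambda ,
\]
with an absolute constant $C_0$. It is enough to take $\eta\log(C_0/\delta)\leq\eg/4$.

\emph{Step 2. If $u$ is holomorphic on $\Omega_{1/4}$ and $\theta\in[-2R,2R]$, then}
\begin{multline}\label{E:saddle}
\left|\int\chi e^{-aTx^2+i\theta Tx}u\,dx-e^{-T\theta^2/(4a)}\int_{-1/8}^{1/8}e^{-aTs^2}u\Big(s+\frac{i\theta}{2a}\Big)ds\right|\\
\leq e^{-aT/64}\max_{\Omega_{1/4}}|u| .
\end{multline}
To see this, move the segment $[-1/8,1/8]$ to the line $\Im x=\theta/(2a)$. What remains are two vertical segments and the real intervals $1/8\leq|x|\leq1/4$. Their total length is less than $1$, and on them the exponential has modulus at most $e^{-aT/64}$.

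\emph{Step 3. The corrections.} Give $\mathcal V^\Lambda$ the norm $\|\mathbf q\|^2=\sum_\lambda\|q_\lambda\|_\lambda^2$. For $\mathbf q=(q_\lambda)\in\mathcal V^\Lambda$ put
\[
q_\lambda^*(x)=\overline{q_\lambda(\bar x+2iy_\lambda)},\qquad U_{\mathbf q}(x)=\sum_{\lambda\in\Lambda}e^{-T\lambda^2/(16a)-i\lambda Tx/2}\,q_\lambda^*(x).
\]
The function $q_\lambda^*$ is holomorphic on $\Omega_{1/4}$, is bounded there by $\max_{\Omega_{1/2}}|q_\lambda|$, and equals $\overline{q_\lambda}$ on the line $\Im x=y_\lambda$. For $\mathbf q'\in\mathcal V^\Lambda$ and a function $U$, define
\[
\mathcal B(\mathbf q',U)=\sum_{\xi\in\Lambda}e^{T\xi^2/(8a)}\int\chi e^{-aTx^2+i\xi Tx}\,q'_\xi\,U\,dx .
\]
Apply (\ref{E:saddle}) with $\theta=\xi-\lambda/2$ to the term of $\mathcal B(\mathbf q',U_{\mathbf q})$ with indices $(\xi,\lambda)$. The exponents combine according to
\[
\frac{\xi^2}{8a}-\frac{\lambda^2}{16a}-\frac{(\xi-\lambda/2)^2}{4a}=-\frac{(\xi-\lambda)^2}{8a}.
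\]
For $\xi=\lambda$ we have $\theta/(2a)=y_\lambda$, and the main term is exactly $\langle q'_\lambda,q_\lambda\rangle_\lambda$. For $\xi\neq\lambda$ the main term carries a factor at most $e^{-Td^2/(8a)}=e^{-4\eg T}$. Each remainder carries a factor at most
\[
e^{TR^2/(8a)-aT/64}=e^{-RT/32}\leq e^{-4\eg T}.
\]
The same calculation, with $\lambda=0$ and $q_0^*=1$, applies to $\mathcal B(\mathbf q',1)$. Using (\ref{E:remez}), we obtain
\[
\Big|\mathcal B(\mathbf q',U_{\mathbf q})-\sum_\lambda\langle q'_\lambda,q_\lambda\rangle_\lambda\Big|\leq Ce^{-2\eg T}\|\mathbf q'\|\|\mathbf q\|,\qquad|\mathcal B(\mathbf q',1)|\leq Ce^{-3\eg T}\|\mathbf q'\| .
\]
Thus $\mathcal B(\mathbf q',U_{\mathbf q})$ is a coercive sesquilinear form for large $T$. There is therefore $\mathbf q$, with $\|\mathbf q\|\leq Ce^{-3\eg T}$, such that
\begin{equation}\label{E:orth}
\mathcal B(\mathbf q',1+U_{\mathbf q})=0\qquad\mbox{for all }\mathbf q'\in\mathcal V^\Lambda .
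\end{equation}
By (\ref{E:remez}), $|q_\lambda^*|\leq Ce^{-2\eg T}$ on $\Omega_{1/4}$.

\emph{Step 4. The window.} Put
\[
u(x)=1+\tfrac12\big(U_{\mathbf q}(x)+\overline{U_{\mathbf q}(\bar x)}\big),\qquad\nu(t)=J^{-1}\chi(x)e^{-aTx^2}u(x),
\]
where $J$ is chosen so that $\int\nu\,dt=1$. Since $\Lambda=-\Lambda$ and the functions $t^{-1}(\log t)^j$ are real, (\ref{E:orth}) implies (i). On the support of $\chi$, the function $u$ is real, and $u-1$ and each of its $t$-derivatives are $O(e^{-2\eg T})$. Hence $\nu\geq0$ and $J$ is of order $\sqrt T$. Property (ii) follows from the same property of the Gaussian, whose width in $t$ is of order $\sqrt T$.

To prove (iii), note that $-\lambda^2/(16a)+|\lambda y|/2\leq ay^2$. This gives $|u(s+iy)|\leq2e^{aTy^2}$ on $\Omega_{1/4}$. Let $z$ be as in (iii), and let $x=s+iy$, where $y$ has the sign of $\Im z$. Then
\[
\big|e^{-aTx^2}u(x)e^{zT(x+3/4)}\big|\leq2\exp\Big(T\big(1-4Rs^2+8Ry^2-R|y|/2\big)\Big).
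\]
Move the segment $[-1/8,1/8]$ to the line $|y|=1/32$. On this line $8Ry^2-R|y|/2=-R/128$. On the rest of the contour $|s|\geq1/8$ and $8Ry^2-R|y|/2\leq0$. Therefore
\[
\Big|\int\nu e^{zt}dt\Big|\leq C\sqrt T\,e^{T-RT/128}.
\]
By (ii), we also have $|z^{2j}\int\nu e^{zt}dt|\leq C_jT^{-j}e^T$. The geometric mean of these two bounds gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} for even $n$]
We fix several parameters in turn, all independent of $T$. Take $\alpha=1$ and $r\geq r_0$ with $A=\log r\geq6\gamma$. Take
\[
R\geq\max\{2r,\ \lambda_1,\ 256(2\gamma+1)\},\qquad\Lambda=\{\pm\lambda_j:\lambda_j\leq R\},
\]
and let $\eta$ and $\nu$ be given by Lemma \ref{L:window}. Let $L_0=\max_\Gamma|\log z|\geq1$. Choose $\Theta\geq2L_0$ so large that
\begin{equation}\label{E:Theta}
(L_0/\Theta)^\eta\leq e^{-2\gamma-1}.
\end{equation}
The compact set $\{z\in\Sigma:|\log z|\leq\Theta\}$ contains finitely many poles of $G$. Let $Z$ be the list of their projections to $\CC$, repeated according to the orders of the poles. By Lemma \ref{L:axis}, $\zeta+i\lambda\neq0$ for $\zeta\in Z$ and $\lambda\in\Lambda$. We can thus define
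\[
Q(z)=\prod_{\lambda\in\Lambda}\prod_{\zeta\in Z}\Big(1-\frac z{\zeta+i\lambda}\Big),\qquad\mu=Q(-\partial_t)\nu .
\]
The polynomial $Q$ is real, does not depend on $T$, and satisfies $Q(0)=1$. So $\mu$ defines a cut-off, and $M(z)=Q(z)\int\nu e^{zt}dt$. By (ii), $\|\mu\|_{L^1}=1+O(T^{-1/2})$ and $\|\mu\|_{W^{l,1}}\leq C$. Together with (iii), this shows that the first two terms in (\ref{E:red}) are $O(e^{-2\gamma T})$.

It remains to estimate $D_0(\lambda)$ for $\lambda\in\Lambda$. We have
\begin{equation}\label{E:D0}
D_0(\lambda)=\frac1{2\pi i}\int\nu(t)e^{i\lambda t}\int_\Gamma e^{zt}F(z)\,dz\,dt,\qquad F(z)=(i\lambda-z)Q(z+i\lambda)G(z).
\end{equation}
By the choice of $Q$, the function $F$ is holomorphic in $\log z$ on the closed disc $|\log z|\leq\Theta$. Hence
\[
F(z)=\sum_{j\geq0}F_j(\log z)^j,\qquad\|F_j\|\leq C\Theta^{-j}.
\]
Let $N=\lfloor\eta T\rfloor$. By (\ref{E:Theta}), the terms with $j>N$ contribute to (\ref{E:D0}) at most
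\[
Ce^T(L_0/\Theta)^{\eta T}\leq Ce^{-2\gamma T}.
\]

For the terms with $j\leq N$, complete $\Gamma$ to a Hankel contour $\tilde\Gamma$ by adding the rays $z=-s\pm ir$, $s\geq A$. On these rays $|\log z|\leq L_0+s-A$, so that $(|\log z|/\Theta)^j\leq e^{N(s-A)}$. Since $t\geq T/2$ and $N\leq T/4$, the rays contribute at most
\[
C(N+1)e^{-AT/2}\int_A^\infty e^{-(s-A)T/4}\,ds\leq Ce^{-AT/2}.
\]
Finally, rescaling $z$ and applying Cauchy's theorem, we find
\[
\int_{\tilde\Gamma}e^{zt}(\log z)^j\,dz=\frac1t\int_{\tilde\Gamma}e^z(\log z-\log t)^j\,dz .
\]
This is $t^{-1}$ times a polynomial in $\log t$ of degree at most $N$. By (i), it contributes nothing to (\ref{E:D0}). Thus $\|D_0(\lambda)\|\leq Ce^{-2\gamma T}$, and Lemma \ref{L:red} gives $\EE_k(\varphi)\leq Ce^{-2\gamma T}$. This completes the proof of Theorem \ref{T:main}.
\end{proof}

\section{Errors for a constant sound speed}\label{S:const}
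If $c\equiv1$ and $n$ is odd, Huygens' principle makes time reversal exact for large $T$. In even dimensions we can bound the best possible error from both sides.

\begin{theorem}\label{T:const}
Let $n$ be even, let $c\equiv1$, and let $\RR^n\setminus\bar B$ be connected. There are $\kappa,C>0$ such that:
\begin{itemize}
\item there are monotone cut-offs $\varphi_T$ with
\[
\EE_k(\varphi_T)\leq\exp\big(-\kappa T(\log T)^{1/n}\big),\qquad T\geq T_*(k);
\]
\item for large $T$, every cut-off with $\|\varphi'\|_{L^1}\leq e^T$ satisfies
\[
\sup_{f\neq0}\frac{\|f-v(0)\|_{L^2(B)}}{\|f\|_{L^2(B)}}\geq\exp(-CT\log T).
\]
\end{itemize}
\end{theorem}
In particular, the even-dimensional bound in Theorem \ref{T:main} cannot be replaced by $\exp(-T^{1+\epsilon})$ with $\epsilon>0$, or even by the odd-dimensional bound.

\begin{proof}
Let $d_B$ be the diameter of $B$.

\emph{Upper bound.} For $t>d_B$, the operator $f\mapsto p(t)|_B$ has kernel $c_nt(t^2-|x-y|^2)^{-(n+1)/2}$, with a constant $c_n$. This continues holomorphically to $|t|>d_B$ and vanishes at infinity. So, for $\lambda\geq\lambda_1$ and $|t|>2d_B$,
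\[
(i\lambda p-p_t)|_B=\sum_{s\geq1}t^{-s}a_s(\lambda)f,\qquad\|a_s(\lambda)\|\leq C\lambda(2d_B)^s .
\]
With a small constant $\kappa_1>0$, put
\[
R=(\log T)^{1/n},\quad N=\lfloor\kappa_1TR^{1-n}\rfloor,\quad m=\lfloor\kappa_1TR\rfloor,\quad h=T/(4m).
\]
Let $\nu(t+T/2)$ be the convolution of $\beta_h^{*m}$ with $N$ copies of the measure $\frac12(\delta_0+\delta_{\pi/\lambda_j})$ for each $\lambda_j\leq R$. Here $\delta_s$ is the unit mass at $s$. Since $\sum_{\lambda_j\leq R}\lambda_j^{-1}\leq CR^{n-1}$, the support of $\nu$ lies in $[T/2,T]$ if $\kappa_1$ is small. Set $\mu=J^{-1}(t/T)^N\nu\geq0$, where the normalizing constant satisfies $J\geq2^{-N}$.

Let $\lambda_j\leq R$. The Fourier transform of $\nu$ vanishes to order $N$ at $\lambda_j$, so $\int\mu e^{i\lambda_jt}t^{-s}dt=0$ for $1\leq s\leq N$. Hence
\[
\|D(\lambda_j)\|\leq CR\,(4d_B/T)^N\leq e^{-\kappa_1TR/2}.
\]

Let $\lambda_j>R$. The function $(t/T)^N(i\lambda_jp-p_t)$ is holomorphic, and bounded by $C\lambda_j2^N\|f\|$, within distance $T/4$ of $[T/2,T]$. By Cauchy's estimates, its derivative of order $s\leq m$ is bounded on $[T/2,T]$ by $C\lambda_j2^N(4m/T)^s\|f\|$. Also $\|\nu^{(s)}\|_{L^1}\leq(4bm/T)^s$ for $s\leq m$. If $4(b+1)\kappa_1\leq1/e$, then $m$ integrations by parts give
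\[
\|D(\lambda_j)\|\leq C\lambda_j4^N\Big(\frac R{e\lambda_j}\Big)^m .
\]
Since $N=o(m)$, the upper bound follows from (\ref{E:sum}).

\emph{Lower bound.} Let $E$ be the supremum in the statement. Write $\lambda=\lambda_1$, and let $\psi$ be $\psi_1$ extended by zero. For real $f\in L^2(B)$ put
\[
\sigma_f(\omega)=(2\pi)^{-n}\int_{|\theta|=1}\hat f(\omega\theta)\,\overline{\hat\psi(\omega\theta)}\,d\theta .
\]
We claim that $\sigma_\psi(\lambda)\neq0$. Otherwise, by Rellich's lemma, $\psi=(\Delta+\lambda^2)u_0$ with $u_0\in H^2$ compactly supported. The function $u_0$ is analytic in the connected set $\RR^n\setminus\bar B$, so it vanishes there. Green's formula then gives $\|\psi\|^2=0$, a contradiction.

By density, we can fix a real Gevrey function $f\in C_0^\infty(B)$ with $\sigma_f(\lambda)\neq0$ and $\|\Delta^jf\|_{L^2}\leq C^{j+1}(j!)^4$ for all $j$. By the Paley--Wiener theorem, $\sigma_f$ is the Fourier transform of a smooth even real function $\Phi$ supported in $[-d_B,d_B]$. Define
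\[
\varrho=\big(\mu\cos\lambda t+\lambda^{-1}(\mu\sin\lambda t)'\big)*\Phi .
\]
Then $\varrho$ is supported in $[T/3,2T]$ and $\|\varrho\|_{L^1}\leq Ce^T$. Its cosine transform is
\[
W(\omega):=\int\varrho\cos\omega t\,dt=\sigma_f(\omega)\int\mu\Big(\cos\lambda t\cos\omega t+\frac\omega\lambda\sin\lambda t\sin\omega t\Big)dt .
\]
In particular, $W(\lambda)=\sigma_f(\lambda)$.

Now take $(-\Delta)^jf$ as the initial pressure. Then
\[
\langle p(t),\psi\rangle=\int_0^\infty\cos(\omega t)\,\sigma_f(\omega)\,\omega^{2j+n-1}d\omega .
\]
From (\ref{E:coef}) we get
\[
\langle e(0),\psi\rangle=\int_0^\infty W(\omega)\,\omega^{2j+n-1}d\omega=\pm(2j+n-1)!\int\varrho(t)\,t^{-2j-n}dt .
\]
The last equality uses that $n$ is even. It follows by inserting a factor $e^{-\epsilon\omega}$ and letting $\epsilon\to0$. Hence
\begin{equation}\label{E:moments}
\Big|\int\varrho(t)\,t^{-2j-n}dt\Big|\leq E\,C^{j+1}(j!)^4,\qquad j\geq0 .
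\end{equation}

The variable $\tau=(T/t)^2$ ranges over $[1/4,9]$ when $t\in[T/3,2T]$. The function $\tau^{-n/2}\cos(\lambda T/\sqrt\tau)$ is holomorphic, and bounded by $e^{CT}$, inside a fixed ellipse with foci $1/4$ and $9$. By Bernstein's theorem it can be approximated on $[1/4,9]$, within $e^{-2T}$, by a polynomial $\sum_{j\leq N}c_j\tau^j$ with $1\leq N\leq CT$. This polynomial is bounded on the interval independently of $T$, so $\sum|c_j|\leq C^N$. We obtain
\[
\Big|\cos\lambda t-\sum_{j\leq N}c_j(T/t)^{2j+n}\Big|\leq Ce^{-2T}\qquad\mbox{on }[T/3,2T].
\]
Integrating against $\varrho$ and using (\ref{E:moments}), we arrive at
\[
|\sigma_f(\lambda)|\leq Ce^{-T}+C^NT^{2N+n}(N!)^4E .
\]
The left-hand side is a fixed positive number, so $E\geq e^{-CT\log T}$.
\end{proof}

\section{Final remarks and conclusion}\label{S:final}
\begin{itemize}
\item The gain does not come from large weights. In Theorem \ref{T:main} we have $\sup|\varphi_T|\leq\|\varphi_T'\|_{L^1}=1+o(1)$. So the cut-off enlarges the $L^2$ norm of noise in the data by a factor of at most $1+o(1)$.
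\item Some condition on the rays is unavoidable. If a ray stays in $B$ for all time, then $f$ cannot be recovered stably from data on any finite interval \cite{SU}.
\item The exact optimal rate remains open. For a variable speed in even dimensions, our proof gives no explicit function $\omega(T)\to\infty$ with $\EE_k\leq e^{-\omega(T)T}$. For a constant speed there is a gap between $(\log T)^{1/n}$ and $\log T$, and the lower bound covers only cut-offs that equal $1$ up to the time $T/2$. We have not shown that the odd-dimensional rate is sharp.
\item The results are asymptotic, and we have not tested them numerically. The threshold $T_*$ in Theorem \ref{T:main} may be very large. The cut-off of Theorem \ref{T:explicit} is the natural one to try in practice.
\end{itemize}
In summary, the accuracy of time reversal in a non-trapping medium is not limited by the rate at which the wave decays. With a suitable cut-off, one backward solution of the wave equation recovers the initial pressure with an error that decays faster than any exponential, in every dimension $n\geq2$.

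\end{document}
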